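\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\A}{\mathcal A}
\newcommand{\St}{\mathcal S}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ent}{\mathfrak s}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\corr}{corr}

\title{Translation invariant gapped phases without ancillas,\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study whether the classification of translation invariant gapped ground states on $\Z^d$ depends on the size of the on-site Hilbert space. We show that two such states which become equivalent after adding ancillas are already equivalent without them, along a path which keeps the full translation symmetry. We also show that a phase has a representative with $n$ levels per site if and only if its entropy density is less than $\log n$. Both results hold in every dimension and allow topological order. They extend to finite and $U(1)$ on-site symmetries, under explicit conditions on the representation, and to lattice fermions. As a corollary, the Hopf insulator is connected to an atomic insulator by a gapped, charge conserving, translation invariant path of interacting Hamiltonians with two orbitals per site.
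\end{abstract}

\section{Introduction}

Two gapped Hamiltonians are in the same phase if they can be joined without closing the gap. Most classification results allow further moves: sites may be grouped into blocks, and unentangled ancillas may be added \cite{CGW,SPC}. These moves change the symmetry or the Hilbert space of the system, and it is natural to ask if they can be avoided. For matrix product states this problem was studied in \cite{BO,SW}. Ogata \cite{O} solved it for frustration-free chains with a unique gapped ground state and bounded degeneracy on intervals: all of them are joined by translation invariant gapped paths on the given chain. More recently, De Roeck, Fraas and Carvalho \cite{DFC} proved that pure gapped ground states of spin chains are short-range entangled.

Other recent work relies on ancillas. This is so for the classification of invertible states \cite{KSY}, for Kubota's construction of Kitaev's spectrum and its crystalline versions \cite{Ku}, and for the classifying spaces of matrix product states \cite{SQ,GS}, whose physical dimension is unbounded. Ancillas can be removed from circuits which implement quantum cellular automata \cite{FHH}, but those circuits are not required to be translation invariant.

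In dimension $d\ge2$ there are reasons to expect that ancillas matter. The Hopf insulators \cite{MRW} are infinitely many distinct phases of translation invariant free fermions with two bands on $\Z^3$, and a third band makes all of them trivial. With point group symmetries there are fragile phases \cite{PWV}, some of which survive interactions \cite{EPW}. To our knowledge, it was not known for any $d\ge2$ whether translations and on-site symmetries protect such phases in interacting systems, even when there is no on-site symmetry. Nor was it known which phases occur when the unit cell is one spin of a given size. In this paper we answer both questions, for the symmetries specified below.

We fix $d\ge1$ and a group $G$ which is either finite or $U(1)$. The trivial group is allowed.

\subsection{Equivalence and stable equivalence}

A \emph{site} is a finite-dimensional Hilbert space $P$ with a projective unitary representation of $G$. For $G=U(1)$ we write it as $e^{i\theta N}$, where the charge $N$ has integer spectrum. An \emph{ancilla} is a site $Q$ with a linear representation and an invariant unit vector $e$. The product state given by $e$ is denoted by $\varphi_Q$.

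Let $\A=\bigotimes_{\Z^d}B(P)$, with translations $\tau_x$ and subalgebras $\A(X)$, $X\subset\Z^d$. Put $\Lambda_r=[-r,r]^d\cap\Z^d$ and $\A_r=\A(\Lambda_r)$. We call $A$ \emph{almost local} if all the norms
\[
\|A\|_p=\|A\|+\sup_{r\ge0}(1+r)^p\dist(A,\A_r),\qquad p\in\mathbb N,
\]
are finite. A self-adjoint almost local $k$ defines the translation invariant Hamiltonian $\sum_x\tau_x(k)$ and the derivation $\delta_k=i\sum_x[\tau_x(k),\,\cdot\,]$. The word \emph{invariant} alone always refers to $G$.

\begin{defn}
A \emph{generator} is a map $[0,T]\ni s\mapsto k_s$ into the invariant self-adjoint almost local elements which is a uniform limit of step functions in each $\|\cdot\|_p$. Its \emph{flow} is the family of automorphisms with
$\alpha_s(A)=A+\int_0^s\alpha_{s'}(\delta_{k_{s'}}(A))\,ds'$. We call $\alpha_T$ a flow as well.
\end{defn}

Flows form a group, and they commute with $G$ and with all translations.

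\begin{defn}
We denote by $\St(P)$ the set of pure, invariant, translation invariant states $\omega$ such that for every $p$ there is $C_p$ with
\begin{equation}\label{eq:cl}
|\omega(AB)-\omega(A)\omega(B)|\le C_p|\Lambda_r|\,l^{-p}\|A\|\|B\|
\end{equation}
for all $r\ge0$, $l\ge1$, $A\in\A_r$ and $B\in\A(\Lambda_{r+l}^c)$.
\end{defn}

A unique gapped ground state of a finite range interaction with these symmetries belongs to $\St(P)$, by the exponential clustering theorem \cite{NS}. We assume neither frustration-freeness nor stability of the gap.

\begin{defn}
States $\omega_0,\omega_1\in\St(P)$ are \emph{equivalent}, written $\omega_0\simeq\omega_1$, if $\omega_1=\omega_0\circ\alpha$ for a flow $\alpha$. They are \emph{stably equivalent} if $\omega_0\otimes\varphi_Q\simeq\omega_1\otimes\varphi_Q$ for some ancilla $Q$.
\end{defn}

The relation $\simeq$ is the automorphic equivalence produced by smooth gapped paths \cite{BMNS,MO}.

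\begin{defn}
A site $P$ is \emph{admissible} if it is reducible and no $g\ne1$ acts on it as a scalar. Let $\sigma$ be a translation invariant state with site $P$ or $P\otimes Q$. We write $\ent(\sigma)$ for its von Neumann entropy per site.
\begin{enumerate}
\item If $G$ is finite, we call every $\sigma$ \emph{interior} and put $\ent_P(\sigma)=\log\dim P$.
\item If $G=U(1)$, let $\nu(\sigma)$ be the expected charge per site. We call $\sigma$ \emph{interior} if $\nu(\sigma)$ lies strictly between the extreme eigenvalues of $N$ on $P$. In that case $\ent_P(\sigma)$ is the largest entropy of a density matrix on $P$ with expected charge $\nu(\sigma)$.
\end{enumerate}
\end{defn}

Without symmetry, these conditions say only that $\dim P\ge2$. Our main results are the following.

\begin{thm}\label{thm:A}
Let $P$ be admissible and let $\omega_0,\omega_1\in\St(P)$ be interior. Then $\omega_0$ and $\omega_1$ are stably equivalent if and only if they are equivalent.
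\end{thm}

\begin{thm}\label{thm:B}
Let $P$ be admissible, let $Q$ be an ancilla, and let $\sigma\in\St(P\otimes Q)$ be interior. There is $\omega\in\St(P)$ with $\sigma\simeq\omega\otimes\varphi_Q$ if and only if $\ent(\sigma)<\ent_P(\sigma)$. This $\omega$ is unique up to equivalence.
\end{thm}

Both theorems also hold for lattice fermions with conserved particle number, where an ancilla consists of empty and filled orbitals. See Subsection \ref{sec:fermi}.

\subsection{Applications to gapped Hamiltonians}

We say that $\omega$ is a \emph{ground state of $h$ with gap $\gamma>0$} if
\begin{equation}\label{eq:gap}
-i\omega(A^*\delta_h(A))\ge\gamma\bigl(\omega(A^*A)-|\omega(A)|^2\bigr)
\end{equation}
for all almost local $A$. This means that the GNS Hamiltonian is positive, has a one-dimensional kernel, and has no spectrum in $(0,\gamma)$.

\begin{cor}\label{cor:path}
In Theorem \ref{thm:A}, let $\omega_0,\omega_1$ be stably equivalent ground states with gap $\gamma$ of invariant almost local $h_0,h_1$. Then there is a continuous path $(h_t,\omega_t)$ from $(h_0,\omega_0)$ to $(h_1,\omega_1)$ with site $P$, such that $h_t$ is invariant and almost local, and $\omega_t\in\St(P)$ is a ground state of $h_t$ with gap $\gamma$.
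\end{cor}

\begin{cor}\label{cor:qubit}
Let $G$ be trivial, and let $\omega\in\St(\C^n)$ satisfy $\ent(\omega)<\log2$. Then $\varphi_{\C^2}\otimes\omega\simeq\omega'\otimes\varphi_{\C^n}$ for some $\omega'\in\St(\C^2)$, which is unique up to equivalence. If $\omega$ is a gapped ground state of an almost local element, so is $\omega'$.
\end{cor}

An area law gives $\ent(\omega)=0$. Hence every string-net phase \cite{LW}, and every fracton phase with an area law, such as that of \cite{Ha}, occurs with a single spin $1/2$ per unit cell and unbroken translation symmetry. Area laws are known for gapped chains \cite{M} and, by the recent preprint \cite{OA}, for limits of unique uniformly gapped finite volume ground states of finite range interactions in $d=2$.

\begin{cor}\label{cor:hopf}
Let $p_0,p_1$ be smooth maps from $\mathbb T^d$ to the projections of rank $\nu$ on $\C^n$, where $0<\nu<n$. If their ranges have the same class in $K^0(\mathbb T^d)$, then their Fermi seas are joined by a gapped, charge conserving, translation invariant path of almost local Hamiltonians with $n$ orbitals per site. In particular, every Hopf insulator with zero Chern numbers is joined in this way to an atomic insulator, with $n=2$.
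\end{cor}

\begin{rem}
The interactions along our paths decay faster than any power, as in \cite{KS,Ku}. We do not prove that they can be chosen of finite range. We do not treat point groups, antiunitary symmetries, Lie groups other than $U(1)$, or irreducible sites. Some faithfulness assumption is necessary, since ancillas which extend the symmetry group can trivialize a phase \cite{WWW}.
\end{rem}

The first ingredient of the proof resembles the singular path in \cite[Section 4]{O}. There, as a parameter tends to zero, a matrix product state turns into an increasingly dilute gas of defects over a product vacuum. The defects are superposed over all positions, so the bond dimension changes although no sublattice is ever selected. We also use a dilute gas, with an arbitrary state of $\St(P\otimes Q)$ in place of the vacuum. Our defects are markers, and they define random cells in which the ancillas are compressed into the physical spins.

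Coding with markers comes from ergodic theory \cite{Kr,KeS,Li}, and Theorem \ref{thm:B} is an analogue of Krieger's generator theorem. The compression in each cell is Schumacher's \cite{Sch}. The coding fails with a small probability per site, so on the infinite lattice it does not yet give a state with site $P$. The second ingredient is a Newton iteration which removes this error exactly, using only purity and clustering.

\section{Paths of automorphisms}\label{sec:paths}

In this section we prepare some tools. The Lieb--Robinson estimates we use are stated in Appendix \ref{app}. Constants $C,C_p$ may change from line to line.

\begin{lem}\label{lem:inv}
If $\sigma\in\St(P)$ and $\alpha$ is a flow, then $\sigma\circ\alpha\in\St(P)$. The constants in \eqref{eq:cl} depend only on those of $\sigma$ and on the norms and duration of the generator. Moreover $\ent(\sigma\circ\alpha)=\ent(\sigma)$, and $\nu(\sigma\circ\alpha)=\nu(\sigma)$ if $G=U(1)$.
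\end{lem}

\begin{proof}
Let $A,B$ be as in \eqref{eq:cl}, of norm one. By Lemma \ref{lem:LR}(ii), $\alpha(A)$ is within $C_p|\Lambda_r|l^{-p}$ of $\A_{r+l/3}$. For unitaries $V\in\A_{r+2l/3}$, a bound of the same form holds for $\|[\alpha(B),V]\|=\|[B,\alpha^{-1}(V)]\|$. Averaging $V\alpha(B)V^*$ over $V$ shows that $\alpha(B)$ is equally close to $\A(\Lambda_{r+2l/3}^c)$. This gives \eqref{eq:cl}.

By Lemma \ref{lem:LR}(ii) again, there are unitaries $V_r\in\A_{r+\sqrt r}$ such that $\sigma\circ\alpha$ and $\sigma(V_r^*\cdot V_r)$ differ by $o(1)$ in norm on $\A_r$. Conjugation by $V_r$ preserves the entropy of $\Lambda_{r+\sqrt r}$. The Fannes and Araki--Lieb inequalities then give $\ent(\sigma\circ\alpha)=\ent(\sigma)$.

Finally, a translation invariant state $\psi$ satisfies $\psi(\delta_k(N))=i\sum_x\psi([k,\tau_xN])=0$ for invariant $k$. So $\nu$ is conserved.
\end{proof}

\begin{lem}\label{lem:duh}
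Let $k(u,\cdot)$ be generators on $[0,T]$ with $k(u,s)=k(0,s)+\int_0^u\dot k(u',s)\,du'$, where $\dot k$ is a uniform limit of step functions of $(u,s)$ in each norm. Let $\alpha^u_s$ be their flows. Then $u\mapsto(\alpha^0_T)^{-1}\circ\alpha^u_T$ is the flow of the generator
\[
g_u=\int_0^T(\alpha^u_T)^{-1}\alpha^u_s\bigl(\dot k(u,s)\bigr)\,ds .
\]
\end{lem}

\begin{proof}
Differentiating $\alpha^{u'}_s(\alpha^u_s)^{-1}$ in $s$ gives, on almost local elements,
\begin{equation}\label{eq:duh}
\alpha^{u'}_T-\alpha^u_T=\int_0^T\alpha^{u'}_s\circ\delta_{k(u',s)-k(u,s)}\circ(\alpha^u_s)^{-1}\alpha^u_T\,ds .
\end{equation}
By Lemma \ref{lem:LR}, the flows are therefore Lipschitz in $u$ in each norm. Divide by $u'-u$ and let $u'\to u$. Since $\alpha\circ\delta_k=\delta_{\alpha(k)}\circ\alpha$ for every flow $\alpha$, we get $\partial_u\alpha^u_T=\alpha^u_T\circ\delta_{g_u}$ outside a countable set.
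\end{proof}

The next lemma reduces Theorem \ref{thm:A} to finding a path along which the ancillas stay empty.

\begin{lem}\label{lem:restrict}
Let $\alpha_u$ be a flow with site $P\otimes Q$. If $(\omega_0\otimes\varphi_Q)\circ\alpha_u=\omega_u\otimes\varphi_Q$ for all $u$, then $\omega_u=\omega_0\circ\alpha'_u$ for a flow $\alpha'_u$ with site $P$.
\end{lem}

\begin{proof}
Let $g_u$ generate $\alpha_u$. Then $g'_u=(\mathrm{id}\otimes\varphi_Q)(g_u)$ is a generator with site $P$; let $\alpha'_u$ be its flow. For almost local $A$ and almost every $u$,
\[
\partial_u\,\omega_u(A)=(\omega_u\otimes\varphi_Q)\bigl(\delta_{g_u}(A\otimes1)\bigr)=\omega_u(\delta_{g'_u}(A)).
\]
Hence the Lipschitz function $u\mapsto\omega_u((\alpha'_u)^{-1}(A))$ is constant.
\end{proof}

For the rest of this section and in Section \ref{sec:newton}, fix a site, a state $\sigma$ in its class $\St$, and a generator $(k_s)_{s\in[0,1]}$. For $t\in[0,1]$, let $\beta_t$ be the flow at time one of the generator $(tk_s)_s$. This joins $\beta_0=\mathrm{id}$ smoothly to the flow of $(k_s)$.

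\begin{defn}
Let $\ell,S\ge1$ and $h^{-1}\in\mathbb N$. A \emph{polygon} of range $\ell$, strength $S$ and mesh $h$ is a family
\[
\alpha_u=\beta_{t(u)}\circ e^{\delta_{a_1(u)}}\circ\dots\circ e^{\delta_{a_m(u)}},\qquad u\in[0,5],
\]
with the following properties.
\begin{enumerate}
\item The maps $t$ and $a_i$ are continuous, and affine between consecutive points of $h\Z$. Also $t(u)\in[0,1]$ and $|\dot t|\le1$.
\item Each $a_i(u)$ is invariant and self-adjoint, and lies in $\A_{r_i}$ with $r_i\le\ell$.
\item $\sum_i|\Lambda_{r_i}|^2\bigl(\sup_u\|a_i(u)\|+\sup_u\|\dot a_i(u)\|\bigr)\le S$.
\end{enumerate}
\end{defn}

For a state $\psi$, let $\corr_R(\psi)$ be the supremum of $|\psi(AB)-\psi(A)\psi(B)|$ over contractions $A\in\A_R$ and $B\in\A(\Lambda_{2R}^c)$.

\begin{lem}\label{lem:poly}
There are an exponent $c\ge2d$ depending only on $d$, and constants $C,C_p$ depending only on $d$, $\sigma$ and $(k_s)$, such that every polygon satisfies the following.
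\begin{enumerate}
\item[(i)] $\|\partial_u^j\alpha_u(A)\|\le C(\ell S)^c\|A\|$ for $j=1,2$, $A\in\A_\ell$ and $u\notin h\Z$.
\item[(ii)] $\corr_R(\sigma\circ\alpha_u)\le C_pR^{-p}+CR^de^{6S-R/(6\ell)}$ for all $p$ and $R\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
On each interval of the mesh, $\alpha_u$ has a generator which is affine in $u$. Applying \eqref{eq:duh} once or twice expresses $\partial^j_u\alpha_u(A)$ through sums and integrals of compositions of $j$ derivations and $j+1$ pieces of the flow. The derivations are $\dot t\,\delta_{k_s}$ or $\delta_{\dot a_i}$, and $\sum_i\|\dot a_i\|_p\le C_p\ell^pS$. Each piece of the flow is composed of a piece of $\beta_t$ and an automorphism as in Lemma \ref{lem:LR}(iii). Thus at most eight applications of Lemma \ref{lem:LR}, independently of $m$, give (i).

By Lemma \ref{lem:inv}, the states $\sigma\circ\beta_t$ satisfy \eqref{eq:cl} uniformly in $t$. Repeating the first paragraph of its proof with $r=l=R$ and Lemma \ref{lem:LR}(iii) gives (ii).
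\end{proof}

\section{From almost empty to empty ancillas}\label{sec:newton}

Let $q\in\A_0$ be an invariant projection, and put $q_x=\tau_x(q)$. The goal of this section is the following proposition.

\begin{prop}\label{prop:newton}
There are $\theta>0$, depending only on $d$, and $\varepsilon_*>0$, depending only on $d$, $\sigma$ and $(k_s)$, with the following property. Let $0<\varepsilon\le\varepsilon_*$. Let $\alpha_u$ be a polygon of mesh $1$, with range and strength at most $\varepsilon^{-\theta}$, such that $\sigma(\alpha_u(q))\le\varepsilon^2$ for all $u$. Then there are flows $\tilde\alpha_u$, $u\in[0,5]$, such that
\begin{enumerate}
\item $\sigma(\tilde\alpha_u(q))=0$ for all $u$,
\item $u\mapsto\tilde\alpha_0^{-1}\circ\tilde\alpha_u$ is the flow of a generator,
\item $\tilde\alpha_u=\alpha_u$ at each integer $u$ with $\sigma(\alpha_u(q))=0$.
\end{enumerate}
\end{prop}

\subsection{One step of the iteration}

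In this subsection $\psi$ is a pure, invariant, translation invariant state with GNS vector $\Omega$. We omit the representation from the notation. We first show that a small local excitation can be created by an operator of small norm.

\begin{lem}\label{lem:kad}
Let $b\in\A_R$ be an invariant contraction with $\psi(b)=0$. There is an invariant self-adjoint $a\in\A_{2R}$ with
\[
\|a\|\le\|b\Omega\|,\qquad\|(a-b)\Omega\|^2\le6\corr_R(\psi).
\]
\end{lem}

\begin{proof}
Put $\eta=\corr_R(\psi)$ and $\lambda=\|b\Omega\|\le1$. If $\lambda=0$, take $a=0$. Otherwise let $\xi=b\Omega/\lambda$. The GNS space factorizes as $\mathcal K\otimes\mathcal K'$ with $\A_{2R}=B(\mathcal K)\otimes1$. As $\psi$ is pure, $\A(\Lambda_{2R}^c)''=1\otimes B(\mathcal K')$. Apply the definition of $\eta$ to $A=b^*b$ and to $A=b$. By Kaplansky's density theorem,
\[
\bigl\|\Tr_{\mathcal K}\bigl(|\xi\rangle\langle\xi|-|\Omega\rangle\langle\Omega|\bigr)\bigr\|_1\le\eta/\lambda^2,\qquad
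\bigl\|\Tr_{\mathcal K}|\xi\rangle\langle\Omega|\bigr\|_1\le\eta/\lambda ,
\]
where $\|\cdot\|_1$ is the trace norm. Consider the vectors $\Psi=\Omega\otimes e_0+\xi\otimes e_1$ and $\Psi'=\xi\otimes e_0+\Omega\otimes e_1$ in $\mathcal K\otimes\mathcal K'\otimes\C^2$. Their reductions to $\mathcal K'\otimes\C^2$ differ by at most $6\eta/\lambda^2$ in trace norm. Lemma \ref{lem:uhl} gives a unitary $V\in\A_{2R}$ with
\[
\|V\Omega-\xi\|^2+\|\xi-V^*\Omega\|^2=\|V\Psi-\Psi'\|^2\le6\eta/\lambda^2 .
\]
Then $a=\lambda(V+V^*)/2$ satisfies both bounds. Since $b$ and $\psi$ are invariant, averaging $a$ over $G$ preserves them.
\end{proof}

\begin{lem}\label{lem:step}
Let $R\in\mathbb N$ and $\varepsilon\le1$. Suppose that $\psi(q)\le\varepsilon^2$ and $\corr_R(\psi),\corr_{2R}(\psi)\le\varepsilon^4$. There is an invariant self-adjoint $a\in\A_{4R}$ with
\[
\|a\|\le\psi(q)^{1/2},\qquad\psi\bigl(e^{\delta_a}(q)\bigr)^{1/2}\le CR^{2d}\varepsilon^2,
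\]
where $C$ depends only on $d$.
\end{lem}

\begin{proof}
Order $\Z^d$ lexicographically, and define the projection
\[
f=q\prod_{y\in\Lambda_{2R},\ y<0}(1-q_y).
\]
Lemma \ref{lem:kad} for $b=-i(f-\psi(f))\in\A_{2R}$ gives $a\in\A_{4R}$ with $\|a\|\le\psi(q)^{1/2}$ and $\|(ia-f)\Omega\|\le4\varepsilon^2$. By translation invariance, the same bounds hold for the translates $a_x,f_x$. We have $\|\delta_a^2(q)\|\le CR^{2d}\varepsilon^2$ and $\|a_xq\Omega\|\le\varepsilon^2$. Hence, up to vectors of norm at most $CR^{2d}\varepsilon^2$,
\begin{equation}\label{eq:first}
e^{\delta_a}(q)\Omega\approx q\Omega+i\sum_{x\in\Lambda_{4R}}(a_xq-qa_x)\Omega
\approx q\Bigl(1-\sum_{x\in\Lambda_{4R}}f_x\Bigr)\Omega .
\end{equation}

The operator on the right is a function of the commuting projections $q_y$, $y\in\Lambda_{6R}$, and its norm is at most $|\Lambda_{4R}|$. Let $X\subset\Lambda_{6R}$ be the set where $q_y=1$. The function vanishes if $0\notin X$. It also vanishes if $0\in X$ and $X$ has diameter at most $2R$ in the maximum norm, because then $f_x=1$ for exactly one $x\in\Lambda_{4R}$, the first element of $X$. In the remaining case $X$ contains points $y,z$ at distance more than $2R$. For each such pair, $\psi(q_yq_z)\le\psi(q)^2+\corr_R(\psi)\le2\varepsilon^4$. Thus the last vector in \eqref{eq:first} has norm at most $\sqrt2\,|\Lambda_{4R}||\Lambda_{6R}|\varepsilon^2$. Since $e^{\delta_a}(q)$ is a projection, this proves the claim.
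\end{proof}

\subsection{Proof of Proposition \ref{prop:newton}}

The element $a$ of Lemma \ref{lem:step} need not depend continuously on $\psi$. We therefore choose it on a fine mesh and interpolate.

Let $c$ be as in Lemma \ref{lem:poly}, and put $\theta=1/(800c)$ and $\varepsilon_j=\varepsilon^{(4/3)^j}$. Let $S$ be the strength of $\alpha^{(0)}_u=\alpha_u$. We construct polygons $\alpha^{(j)}_u$ of range $\ell_j$ and strength at most $S+1$ such that
\begin{equation}\label{eq:ind}
\ell_j\le\varepsilon_j^{-6\theta},\qquad\sup_u\sigma(\alpha^{(j)}_u(q))\le\varepsilon_j^2 .
\end{equation}
This holds for $j=0$. All the inequalities below hold for every $j$ once $\varepsilon_*$ is small.

Let $R_*(\eta)$ be the least positive integer $R$ with $\inf_pC_pR^{-p}\le\eta^4/2$, where the $C_p$ are those of Lemma \ref{lem:poly}(ii). Then $R_*(\eta)=\eta^{-o(1)}$ as $\eta\to0$. Given $\alpha^{(j)}_u$, put
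\begin{equation}\label{eq:R}
R_j=\max\Bigl\{R_*(\varepsilon_j),\ \bigl\lceil100d\,\ell_j(S+\log\varepsilon_j^{-1})\bigr\rceil\Bigr\},\qquad\ell_{j+1}=4R_j .
\end{equation}
Since $S\le\varepsilon_j^{-\theta}$, we have $\ell_{j+1}\le\varepsilon_j^{-8\theta}=\varepsilon_{j+1}^{-6\theta}$. By Lemma \ref{lem:poly}(ii), each state $\sigma\circ\alpha^{(j)}_u$ satisfies the hypotheses of Lemma \ref{lem:step} with $R_j$ and $\varepsilon_j$.

Let $h_j$ be the largest power of $1/2$ not exceeding $\varepsilon_j^{3/4}$. This mesh refines the previous ones. For $u\in h_j\Z$, let $b_j(u)\in\A_{\ell_{j+1}}$ be the element provided by Lemma \ref{lem:step}. Extend $b_j$ by linear interpolation, so that
\begin{equation}\label{eq:b}
\|b_j(u)\|\le\varepsilon_j,\qquad\|\dot b_j(u)\|\le4\varepsilon_j^{1/4}.
\end{equation}
Define $\alpha^{(j+1)}_u=\alpha^{(j)}_u\circ e^{\delta_{b_j(u)}}$. This is a polygon of mesh $h_j$. Its strength has increased by at most $C\varepsilon_j^{1/4-16d\theta}$, and these increments sum to less than $1$.

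Let $\Omega$ be the GNS vector of $\sigma$, and let $F(u)=\alpha^{(j+1)}_u(q)\Omega$. At the mesh points, $\|F(u)\|\le CR_j^{2d}\varepsilon_j^2$. Between them, Lemma \ref{lem:poly}(i) gives $\|F''(u)\|\le C\varepsilon_j^{-9c\theta}$. Comparing $F$ with its linear interpolation, we obtain
\[
\|F(u)\|\le C\varepsilon_j^{2-16d\theta}+C\varepsilon_j^{3/2-9c\theta}\le\varepsilon_j^{4/3}
\]
for all $u$. This is \eqref{eq:ind} for $j+1$.

It remains to take the limit. By \eqref{eq:R}, the numbers $x_j=\log\ell_{j+1}/\log\varepsilon_j^{-1}$ satisfy $x_j\le\frac34x_{j-1}+o(1)$. So $x_j\to0$, and \eqref{eq:b} gives
\[
2^{j}\sup_u\bigl(\|b_j(u)\|_p+\|\dot b_j(u)\|_p\bigr)\longrightarrow0\quad\text{for every }p .
\]
Follow the generator of $\alpha_u$ by the elements $2^jb_j(u)$, each for a time $2^{-j}$, $j=0,1,\dots$. The result is a family of generators as in Lemma \ref{lem:duh}. Let $\tilde\alpha_u$ be their flows at the final time. By \eqref{eq:duh}, $\alpha^{(j)}_u(q)\to\tilde\alpha_u(q)$, so {\it 1} follows from \eqref{eq:ind}. Lemma \ref{lem:duh} gives {\it 2}. At an integer $u$ with $\sigma(\alpha_u(q))=0$, the norm bound in Lemma \ref{lem:step} gives $b_j(u)=0$ for all $j$, which proves {\it 3}.\qed

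\section{The path with markers}\label{sec:marker}

In this section $P$ is admissible, $Q$ is an ancilla, and $\sigma\in\St(P\otimes Q)$ is interior with $\ent(\sigma)<\ent_P(\sigma)$. We fix a generator with site $P\otimes Q$, define $\beta_t$ as in Section \ref{sec:paths}, and put $\sigma_t=\sigma\circ\beta_t$.

We add a second ancilla $M=\C^2$, the \emph{marker}, with trivial action of $G$ and vector $|0\rangle$. Let $q\in\A_0$ be the projection onto the orthogonal complement of $P\otimes e\otimes|0\rangle$. Let $D$ be a large integer and $L=D^{3d+3}$. A quantity is \emph{negligible} if it is $O(D^{-p})$ for every $p$, uniformly in the other variables.

\begin{prop}\label{prop:marker}
For large $D$ there are invariant self-adjoint $a_1,a_2,a_3\in\A_{2L}$, of norm at most $\pi$, such that
\[
(\sigma_t\otimes\varphi_M)\bigl(e^{\lambda\delta_{a_1}}e^{\mu\delta_{a_2}}e^{\mu\delta_{a_3}}(q)\bigr),\qquad t,\lambda,\mu\in[0,1],
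\]
is negligible in each of the following cases.
\begin{enumerate}
\item[(a)] $\lambda=\mu=1$.
\item[(b)] The restriction of $\sigma_t$ to the sites $Q$ is $\varphi_Q$, and $\lambda=0$ or $\mu=1$.
\end{enumerate}
\end{prop}

The element $a_1$ creates markers. The element $a_2$ compresses the cell of each marker into the physical spins, and writes a fixed word there which records the position of the marker. The element $a_3$ reads this word and erases the marker.

\subsection{The gas of markers}

Let $m_x$ be the projection onto $|1\rangle$ in the marker at $x$, and let $X$ be the flip of the marker at $0$. Define
\[
a_1=\kappa X\prod_{y\in\Lambda_D\setminus\{0\}}(1-m_y),\qquad\kappa=\frac1{4|\Lambda_{2D}|},\qquad
\psi_\lambda=\varphi_M\circ e^{\lambda\delta_{a_1}}.
\]
The joint distribution of the $m_x$ in $\psi_\lambda$ defines a random set $Z\subset\Z^d$.

For any set $Z$ and $x\in Z$, the \emph{cell} $\Gamma_x(Z)$ consists of the points $y$ with $|y-x|\le L$ for which $x$ is the nearest point of $Z$. Here distances are Euclidean and ties are broken lexicographically. The cells of a given $Z$ are disjoint, the construction commutes with translations, and $\Gamma_x(Z)$ is determined by $Z\cap(x+\Lambda_{2L})$. We call $Z$ \emph{separated} if $x-y\notin\Lambda_D$ for all distinct $x,y\in Z$.

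\begin{lem}\label{lem:gas}
For every $\lambda$, the set $Z$ is almost surely separated. For $\lambda=1$, the probability that $0$ lies in no cell is negligible.
\end{lem}

\begin{proof}
If $0\ne x-y\in\Lambda_D$, then $m_xm_y$ commutes with all translates of $a_1$. Hence $\psi_\lambda(m_xm_y)=0$.

Let $\Omega$ be the GNS vector of $\varphi_M$. We have $m_0\Omega=0$ and $\delta_{a_1}(m_0)=i[a_1,m_0]$. Thus $\|\delta_{a_1}(m_0)\Omega\|=\kappa$ and $\|\delta_{a_1}^2(m_0)\|\le2\kappa^2|\Lambda_{2D}|=\kappa/2$. Taylor's formula gives $\psi_1(m_0)\ge\kappa^2/4\ge D^{-2d}/C$.

Take $J=D^{2d+1}$ points on a coordinate axis, with spacing $D^{d+2}$ and within distance $L$ of $0$. If one of them is in $Z$, then $0$ lies in a cell. Put $R=D^{d+2}/3$. Splitting off one point at a time, we see that the probability that none of them is in $Z$ is at most
\[
(1-\psi_1(m_0))^J+J\corr_R(\psi_1).
\]
The first term is at most $e^{-D/C}$. The second is negligible by Lemma \ref{lem:poly}(ii), applied to $\varphi_M$ with $\ell=D$ and $S=CD^d$.
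\end{proof}

\subsection{Compression in a cell}

A \emph{proper cell} is a set $\Gamma=\Gamma_0(Z)$ with $0\in Z$ and $Z$ separated. Put $Y=\Lambda_{\sqrt D}$ and $v=|Y|$. For large $D$, every proper cell contains $Y$, and $v=o(|\Gamma|)$.

\begin{lem}\label{lem:code}
Let $D$ be large, and let $F\subset P^{\otimes Y}$ be a nonzero invariant subspace. For each proper cell $\Gamma$ there is an invariant unitary $V_\Gamma$ on $(P\otimes Q)^{\otimes\Gamma}$ with the following property. If $\Pi_\Gamma$ is the projection onto
\[
F\otimes P^{\otimes(\Gamma\setminus Y)}\otimes e^{\otimes\Gamma},
\]
then $\sup_t\sigma_t\bigl(V_\Gamma^*(1-\Pi_\Gamma)V_\Gamma\bigr)$ is negligible.
\end{lem}

\begin{proof}
{\it Step 1.} A proper cell lies between the interior and the closure of a convex body $K$ which contains the ball $B_{D/2}$ of radius $D/2$ about $0$. For fixed $b$, convexity gives
\[
(1-2b/D)K+B_b\subset K,\qquad K+B_b\subset(1+2b/D)K .
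\]
Comparing volumes, we find $|\Gamma|\ge D^d/C$. We also find that, for any fixed periodic tiling of $\Z^d$ by cubes, the cubes contained in $\Gamma$ cover all but $O(|\Gamma|/D)$ of its points.

{\it Step 2.} Let $f$ be a fixed self-adjoint element supported in a cube. Let $f_1,\dots,f_J$ be translates of $f-\sigma_t(f)$ to disjoint cubes. We claim that
\begin{equation}\label{eq:mom}
\sigma_t\Bigl(\bigl(\textstyle\sum_if_i\bigr)^{2p}\Bigr)\le C_pJ^{3p/2}
\end{equation}
uniformly in $t$. Expand the power and put $l=J^{1/(2d)}$. Consider a term in which one factor is at distance more than $l$ from all the others. By \eqref{eq:cl} and Lemma \ref{lem:inv}, it is at most $C_pJ^{-2p}$ in absolute value. In each of the other terms the factors form at most $p$ clusters, so there are at most $C_p(Jl^d)^p$ such terms. This proves \eqref{eq:mom}. Consequently, if $J\ge D^d/C$ and $\eta>0$ is fixed, the spectral subspace $\{|\sum_if_i|>\eta J\}$ has negligible probability.

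{\it Step 3.} Fix $\ent(\sigma)<s_1<s_2<\ent_P(\sigma)$. By Lemma \ref{lem:inv}, $\ent(\sigma_t)=\ent(\sigma)$. So for each $t_0$ there is a cube $B$ on which the density matrix $\rho$ of $\sigma_{t_0}$ has entropy less than $s_1|B|$. Mix $\rho$ with a small multiple of the identity to get an invertible density matrix $e^{-f}$. Then $f$ is invariant, and $\sigma_t(f)<s_1|B|$ on a closed neighbourhood of $t_0$.

Tile $\Z^d$ by translates of $B$, and let $J$ be the number of tiles inside $\Gamma$. Let $T\subset(P\otimes Q)^{\otimes\Gamma}$ be the spectral subspace on which the sum of the corresponding translates of $f$ is at most $s_1J|B|$. It is invariant. Since $\Tr e^{-f}=1$, Step 1 gives
\[
\dim T\le\exp\bigl(s_1|\Gamma|+O(|\Gamma|/D)\bigr).
\]
By Step 2, $T^\perp$ has negligible probability for all $t$ in the neighbourhood. If $G=U(1)$, we also restrict $T$ to total charges within $\eta|\Gamma|$ of $\nu(\sigma)|\Gamma|$, with a small fixed $\eta$ chosen in Step 4. By Step 2 and conservation of $\nu$, this loses a negligible probability.

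Cover $[0,1]$ by finitely many such neighbourhoods, and let $T_\Gamma$ be the span of their subspaces $T$. Then $T_\Gamma$ is invariant, $\dim T_\Gamma\le e^{s_2|\Gamma|}$ for large $D$, and $T_\Gamma^\perp$ has negligible probability in every $\sigma_t$.

{\it Step 4.} We claim that each irreducible representation occurring in $T_\Gamma$ has multiplicity at least $e^{s_2|\Gamma|}$ in the range of $\Pi_\Gamma$. Put $n=\dim P$ and $r=|\Gamma|-v$.

Let $G$ be finite. Both spaces are subrepresentations of $(P\otimes Q)^{\otimes\Gamma}$, so they have the same cocycle. The multiplicity of an irreducible character $\chi$ is
\[
\frac1{|G|}\sum_g\overline{\chi(g)}\,\Tr_F(g)\Tr_P(g)^r .
\]
Admissibility gives $|\Tr_P(g)|<n$ for $g\ne1$. So the multiplicity is at least $n^r/(2|G|)$ for large $r$, and the claim follows from $s_2<\log n$.

Let $G=U(1)$. Take a basis of $P$ consisting of eigenvectors of $N$. The entropy maximizer in the definition of $\ent_P(\sigma)$ is diagonal in it, with entries $\rho_i$. These are all positive, since $\sigma$ is interior. Fix a charge eigenvector in $F$; its charge is $O(v)$. The other $r$ sites must then carry a prescribed integer charge $r(\nu(\sigma)+O(\eta))$. By admissibility, the differences of the eigenvalues of $N$ have greatest common divisor $1$. Hence that charge is attained with occupation numbers $r_i=r(\rho_i+O(\eta))$, $\sum_ir_i=r$. For small $\eta$ and large $D$, Stirling's formula gives $r!/\prod_ir_i!\ge e^{s_2|\Gamma|}$. This proves the claim.

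Therefore $T_\Gamma$ embeds into the range of $\Pi_\Gamma$ by an equivariant isometry. The orthogonal complements of $T_\Gamma$ and of its image are isomorphic representations, so the isometry extends to an invariant unitary $V_\Gamma$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:marker}}

{\it Step 1.} Since $P$ is reducible, there are nonzero invariant projections with $p_0+p_1=1$ on $P$. For a word $w\in\{0,1\}^Y$, put $W=\bigotimes_{y\in Y}p_{w(y)}$. All translates of $W$ commute.

At most $Cv$ inequivalent irreducible representations occur in $P^{\otimes Y}$. Hence one of them occurs in the range of $W$ for all $w$ in a set $\mathcal W$ with $|\mathcal W|\ge2^v/(Cv)$. Fix an irreducible subspace $F\subset P^{\otimes Y}$ of this type, and take $V_\Gamma$ from Lemma \ref{lem:code}. These unitaries do not depend on $w$. For $w\in\mathcal W$, choose an invariant unitary $U_w$ on $P^{\otimes Y}$ which maps $F$ into the range of $W$. Write $U_wV_\Gamma=e^{-ik_\Gamma}$ with $k_\Gamma$ invariant, self-adjoint and of norm at most $\pi$.

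Let $E_\Gamma$ be the projection onto the marker configurations with $0\in Z$ and $\Gamma_0(Z)=\Gamma$. Define
\[
a_2=\sum_{\Gamma\text{ proper}}k_\Gamma\otimes E_\Gamma,\qquad a_3=\frac\pi2\,W\otimes X .
\]
The word $w$ will be chosen in Step 3. The translates of $a_2$ commute, because the cells of each configuration are disjoint. The translates of $a_3$ commute as well, and
\begin{equation}\label{eq:erase}
e^{\delta_{a_3}}(m_0)=m_0(1-W)+(1-m_0)W .
\end{equation}

{\it Step 2.} Put $\phi_{t,\lambda}=(\sigma_t\otimes\psi_\lambda)\circ e^{\delta_{a_2}}$. On observables which are diagonal in the markers, this state has a simple description: draw $Z$ from $\psi_\lambda$, and act on $\sigma_t$ in each cell with the corresponding translate of $U_wV_\Gamma$. By Lemma \ref{lem:gas}, all these cells are translates of proper cells.

Let $q'$ be the projection onto $e^\perp$ in the ancilla $Q$ at $0$. Applying Lemma \ref{lem:code} for each $Z$, we find that
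\begin{equation}\label{eq:two}
\phi_{t,\lambda}(m_0(1-W))\quad\text{and}\quad
\phi_{t,\lambda}(q')-\mathrm{Prob}_\lambda(0\text{ is in no cell})\,\sigma_t(q')
\end{equation}
are negligible.

{\it Step 3.} It remains to bound $H_w(t,\lambda)=\phi_{t,\lambda}((1-m_0)W)$, the probability of reading the word where there is no marker. Fix $t$ and a separated $Z$ with $0\notin Z$. We claim that the conditional expectation of $W$ given $Z$ is negligible on average over $w\in\mathcal W$. For large $D$, the box $Y$ meets at most one of the boxes $x+Y$, $x\in Z$. Let $O$ be the intersection, which may be empty.

Suppose $|O|\ge v/2$. The equations $w(y)=w(y-x)$, $y\in O$, form a graph without cycles. So they hold for a fraction $2^{-|O|}$ of all words, and for a fraction at most $Cv2^{-v/2}$ of $\mathcal W$. For every other word $W\le1-\tau_x(W)$, whose conditional expectation is negligible by Lemma \ref{lem:code}.

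Suppose $|O|<v/2$. We have $W\le\bigotimes_{y\in Y\setminus O}p_{w(y)}$. The conditional state on $Y\setminus O$ does not depend on $w$, since the translates of $U_w$ act elsewhere. The average of this product over all words is $2^{-|Y\setminus O|}$ times the identity. Hence its expectation, averaged over $\mathcal W$, is at most $Cv2^{-v/2}$. As $v\ge\sqrt D$, the claim follows.

Integrating over $Z$, $t$ and $\lambda$, we find $w\in\mathcal W$ for which $\iint H_w\,dt\,d\lambda$ is negligible. We fix this word. By Lemma \ref{lem:poly}(i), the nonnegative function $H_w$ is Lipschitz on $[0,1]^2$ with a constant polynomial in $D$. Therefore $\sup H_w$ is negligible.

{\it Step 4.} We have $q\le q'+m_0$, and $q'$ commutes with all translates of $a_3$. Let $\mu=1$. The contribution of $m_0$ is negligible by \eqref{eq:erase}, \eqref{eq:two} and Step 3. The contribution of $q'$ is negligible by \eqref{eq:two}: in case (a) we use Lemma \ref{lem:gas}, and in case (b) we use $\sigma_t(q')=0$.

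Finally, let $\lambda=0$ in case (b). There are no markers, so $e^{\mu\delta_{a_2}}$ leaves the state unchanged. The contribution of $q'$ is zero, and that of $m_0$ is $\sin^2(\pi\mu/2)\,\sigma_t(W)\le H_w(t,0)$.\qed

\section{Classification without ancillas}

\subsection{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}

Purity always leaves some room for the compression.

\begin{lem}\label{lem:room}
If $P$ is admissible and $\omega\in\St(P)$ is interior, then $\ent(\omega)<\ent_P(\omega)$.
\end{lem}

\begin{proof}
Let $s_0\le\ent_P(\omega)$ be the entropy of one site. The density $\ent(\omega)$ is the infimum over cubes of the entropy per site, so $\ent(\omega)\le s_0$. If equality holds, then subadditivity is an equality on every cube, and $\omega$ is a product state. Being pure, it then has $\ent(\omega)=0<\ent_P(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Equivalence implies stable equivalence trivially. For the converse, let $\sigma=\omega_0\otimes\varphi_Q$, and choose the generator in Section \ref{sec:marker} so that $\sigma\circ\beta_1=\omega_1\otimes\varphi_Q$. By Lemma \ref{lem:room}, Proposition \ref{prop:marker} applies. Let $(t,\lambda,\mu)$ run along the five edges
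\[
(0,0,0)\to(0,0,1)\to(0,1,1)\to(1,1,1)\to(1,0,1)\to(1,0,0)
\]
as $u$ runs through $[0,5]$, and put
\[
\alpha_u=\beta_t\circ e^{\lambda\delta_{a_1}}\circ e^{\mu\delta_{a_2}}\circ e^{\mu\delta_{a_3}}.
\]
This is a polygon of mesh $1$, range $2L$ and strength $CL^{2d}$. The middle edge falls under case (a) of Proposition \ref{prop:marker}, and the other four under case (b). So $(\sigma\otimes\varphi_M)(\alpha_u(q))$ is negligible.

Fix $p$ so large that the range and the strength are at most $D^{p\theta}$ for large $D$. The number $\varepsilon_*$ does not depend on $D$. Hence for large $D$, Proposition \ref{prop:newton} applies to $\sigma\otimes\varphi_M$ with $\varepsilon=D^{-p}$. We obtain a flow $\tilde\alpha_u$ with $\tilde\alpha_0=\mathrm{id}$ and $\tilde\alpha_5=\beta_1$. The states $(\sigma\otimes\varphi_M)\circ\tilde\alpha_u$ vanish on every $q_x$, so each is the tensor product of a state with site $P$ and $\varphi_{Q\otimes M}$. Lemma \ref{lem:restrict} gives $\omega_0\simeq\omega_1$.
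\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Necessity follows from Lemmas \ref{lem:inv} and \ref{lem:room}, and uniqueness from Theorem \ref{thm:A}.

Suppose $\ent(\sigma)<\ent_P(\sigma)$. Apply Proposition \ref{prop:marker} with $\beta_t=\mathrm{id}$. As in the previous proof, Proposition \ref{prop:newton} applies to the constant polygon $\lambda=\mu=1$. It gives
\[
\sigma\otimes\varphi_M\simeq\omega\otimes\varphi_Q\otimes\varphi_M
\]
for some $\omega$, which lies in $\St(P)$ by Lemma \ref{lem:inv}. The site $P\otimes Q$ is admissible. Since it contains $P\otimes e$, the states $\sigma$ and $\omega\otimes\varphi_Q$ are interior for it as well. Theorem \ref{thm:A} for this site removes $M$.
\end{proof}

\subsection{Lattice fermions}\label{sec:fermi}

Let $P$ be the Fock space of $n$ orbitals, let $N$ be the particle number, and replace $\A$ by the CAR algebra. A state is interior if $0<\nu<n$. After a particle-hole transformation of the filled ancilla orbitals, $e$ is the Fock vacuum of $Q$, and we assign it charge zero. The markers remain spins. Invariant elements are even, and invariant states vanish on odd elements.

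We read \eqref{eq:cl} and $\corr_R$ as referring to even $A,B$. All the generators, projections and unitaries used in Sections \ref{sec:paths}--\ref{sec:marker} are even, apart from the auxiliary unitaries $V$ in Lemmas \ref{lem:inv} and \ref{lem:kad}. An even element commutes with everything supported on a disjoint set. So the proofs apply as written, once the following three points are checked.
\begin{enumerate}
\item Lemma \ref{lem:LR} holds for even $A$, and the underlying commutator bound holds when one of the two observables is even \cite{NSYf}. The average of an even element over the unitary group of $\A_r$ is an even element of $\A(\Lambda_r^c)$. This is what Lemma \ref{lem:inv} needs.
\item In Lemma \ref{lem:kad}, $\A_{2R}$ is still a full matrix algebra, so the GNS space is $\mathcal K\otimes\mathcal K'$. Its relative commutant in $\A$ consists of the elements $B_++\Theta B_-$, where $\Theta$ is the parity of $\Lambda_{2R}$, and $B_+,B_-\in\A(\Lambda_{2R}^c)$ are even and odd respectively. By purity it is weakly dense in $1\otimes B(\mathcal K')$. The odd term has no matrix elements between the even vectors $\Omega,\xi$, and $\|B_+\|\le\|B_++\Theta B_-\|$. So the two trace norm bounds are unchanged. The final average over $G$ makes $a$ even.
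\item The algebra of a finite set of orbitals is identified with the operators on a tensor product by ordering the orbitals. In a cell we put the physical orbitals in $Y$ first. Restriction to a subset is a partial trace once that subset is put first. This gives the entropy inequalities for even states, and the dimension counts in Lemma \ref{lem:code}.
\end{enumerate}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:path}]
By Theorem \ref{thm:A}, $\omega_1=\omega_0\circ\alpha_1$ for a flow $\alpha_s$ with site $P$. By \eqref{eq:gap}, $\omega_0\circ\alpha_s$ is a ground state of $\alpha_s^{-1}(h_0)$ with gap $\gamma$. We then interpolate linearly between $\alpha_1^{-1}(h_0)$ and $h_1$, as in \cite[Section 5]{O}. Both have $\omega_1$ as a ground state with gap $\gamma$, and the left side of \eqref{eq:gap} is linear in $h$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:qubit}]
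Apply Theorem \ref{thm:B} with $P=\C^2$, $Q=\C^n$ and $\sigma=\varphi_P\otimes\omega$, so that $\sigma\circ\alpha=\omega'\otimes\varphi_Q$. If $\omega$ is a gapped ground state, then after adding an on-site field, $\sigma$ is a gapped ground state of some almost local $h$. Restrict \eqref{eq:gap} for $\sigma\circ\alpha$ and $\alpha^{-1}(h)$ to observables $A\otimes1$. This shows that $\omega'$ is a gapped ground state of $(\mathrm{id}\otimes\varphi_Q)(\alpha^{-1}(h))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:hopf}]
Let $\omega_i$ be the Fermi sea of $p_i$. It is a pure state, and a gapped ground state of the quadratic Hamiltonian with symbol $1-2p_i$, or with any smooth invertible self-adjoint symbol whose negative spectral projection is $p_i$.

A smooth path $p(s)$ of projection valued symbols is transported by the unitaries generated by $[\dot p(s),p(s)]$. This symbol is smooth, so its Fourier coefficients decay faster than any power. Second quantization therefore gives a charge conserving flow between the Fermi seas at the two ends.

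The symbol $p_i\oplus(1-p_i)$ is smoothly homotopic to the constant $1\oplus0$. By Lemma \ref{lem:inv} its Fermi sea satisfies \eqref{eq:cl}, and so does the restriction $\omega_i$. Equality in $K^0(\mathbb T^d)$ means that $p_0\oplus1_m\oplus0_m$ and $p_1\oplus1_m\oplus0_m$ are smoothly homotopic for large $m$. Hence $\omega_0$ and $\omega_1$ are stably equivalent. They are interior, and Corollary \ref{cor:path} applies.

For a Hopf insulator with zero Chern numbers, the range of $p_0$ is a line bundle on $\mathbb T^3$ with vanishing first Chern class. It is trivial, so we may take $p_1$ constant.
\end{proof}

\appendix
\section{Standard estimates}\label{app}

The following lemma collects the consequences of the Lieb--Robinson bound that we use. Here $p'$ denotes a number depending only on $p$ and $d$.

\begin{lem}\label{lem:LR}
Every generator has a unique flow, and the following hold.
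\begin{enumerate}
\item[(i)] $\|\delta_k(A)\|_p\le C_p\|k\|_{p'}\|A\|_{p'}$.
\item[(ii)] Let $\alpha$ be a flow or its inverse. For $r\ge0$ and $l\ge1$ there is a unitary $V\in\A_{r+l}$ with
\[
\|\alpha(A)-V^*AV\|\le C_p|\Lambda_r|\,l^{-p}\|A\|,\qquad A\in\A_r .
\]
For almost local $A$, $\|\alpha(A)\|_p\le C_p\|A\|_{p'}$. The constants depend only on $d$ and on the norms and duration of the generator.
\item[(iii)] Let $\gamma=e^{\delta_{a_1}}\circ\dots\circ e^{\delta_{a_m}}$ with $a_i=a_i^*\in\A_{r_i}$, $r_i\le\ell$ and $\sum_i|\Lambda_{r_i}|^2\|a_i\|\le S$, where $\ell,S\ge1$. Then
\[
\dist(\gamma^{\pm1}(A),\A_{r+l})\le C|\Lambda_r|\,e^{6S-l/(2\ell)}\|A\|,\qquad A\in\A_r .
\]
For almost local $A$, $\|\gamma^{\pm1}(A)\|_p\le C_p(\ell S)^{p'}\|A\|_{p'}$.
\end{enumerate}
\end{lem}

For (i) and (ii), see \cite{KS} and \cite[Section 3]{NSY}. The first bound in (iii) is the Lieb--Robinson bound of \cite{H} with decay rate $1/(2\ell)$, for a piecewise constant interaction. The bounds on $\|\cdot\|_p$ follow by approximating $A$ in $\A_R$ and taking $r=l=R$.

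The last lemma is Uhlmann's theorem \cite{U}, combined with the Powers--St{\o}rmer inequality.

\begin{lem}\label{lem:uhl}
Let $\Psi,\Psi'\in\mathcal K\otimes\mathcal K'$ with $\dim\mathcal K<\infty$. There is a unitary $V$ on $\mathcal K$ such that $\|(V\otimes1)\Psi-\Psi'\|^2$ is at most the trace norm of $\Tr_{\mathcal K}\bigl(|\Psi\rangle\langle\Psi|-|\Psi'\rangle\langle\Psi'|\bigr)$.
\end{lem}

\end{document}
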